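\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\LARGE Local Solvability of a Hyperbolic System\\[4pt]
in a Network by Finite Differences}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We give a short proof of the local existence and uniqueness theorem of Ruan,
Clark, Zhao and Curcio for a quasilinear hyperbolic system that describes
blood flow in a network of vessels. The solution is the limit of an explicit
upwind scheme, whose difference quotients are bounded by a maximum principle.
The construction uses no linear existence theory and no fixed point
iteration, and it treats all the boundary conditions together. It needs only
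Lipschitz coefficients and data, and it also proves that the scheme
converges.

\section{Introduction}

This paper concerns the solvability of a system studied by Ruan, Clark, Zhao
and Curcio \cite{RCZC} as a model of arterial blood flow. The network may
contain loops. It has $n$ branches, each parameterized by $x\in[0,1]$. The
pressure $P_i$ and the flow rate $Q_i$ on the $i$-th branch satisfy
\begin{equation}
\frac{\partial P_i}{\partial t}+a_i\frac{\partial Q_i}{\partial x}=f_i,\qquad
\frac{\partial Q_i}{\partial t}+b_i\frac{\partial P_i}{\partial x}
+2c_i\frac{\partial Q_i}{\partial x}=g_i,
\label{pq}
\end{equation}
where $a_i,b_i,c_i,f_i,g_i$ are functions of $(x,t,P_i,Q_i)$. We collect the
pairs $U_i=(P_i,Q_i)$ in one vector $U\in\mathbb R^{2n}$, and the pairs
$(f_i,g_i)$ in a vector $F$. The equations and the initial condition then
read
\begin{equation}
U_t+BU_x=F,\qquad U(x,0)=U^I(x),
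\label{sys}
\end{equation}
where $B$ is block diagonal with blocks
$B_i=\left(\begin{smallmatrix}0&a_i\\ b_i&2c_i\end{smallmatrix}\right)$.

Each end of a branch carries one of three kinds of boundary condition. At a
source ($x=0$) or a terminal ($x=1$), one may prescribe
\begin{equation}
P_i=P_i^B(t)\qquad\text{or}\qquad Q_i=Q_i^B(t).
\label{bcd}
\end{equation}
At a junction,
\begin{equation}
\text{all the pressures agree,}\qquad
\sum_{\text{incoming}}Q_i(1,t)=\sum_{\text{outgoing}}Q_i(0,t).
\label{bcj}
\end{equation}
Finally, a terminal may carry the windkessel condition
\begin{equation}
\frac{\partial P_i}{\partial t}-\eta_i\frac{\partial Q_i}{\partial t}
+\delta_iP_i-\varepsilon_iQ_i=W_i^B(t),\qquad x=1,
\label{bcw}
\end{equation}
with positive constants $\eta_i,\delta_i,\varepsilon_i$.

The main result of \cite{RCZC}, its Theorem 3.1, says that this problem has a
unique solution for a short time. The proof there, like the one in the sequel
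\cite{RCZC2}, has two levels. A linear problem is first solved along
characteristics, with a separate contraction for each kind of end. The
resulting integral equations are then differentiated to set up a second
contraction. Iteration also underlies the general theory of $C^1$ solutions
\cite{LY}, the recent short proof for the Cauchy problem in \cite{CLT}, the
analysis of a vessel coupled to a circuit in \cite{FMQ}, and the construction
of Lipschitz solutions in gas networks in \cite{GU}.

We replace both levels by one induction over the time steps of a difference
scheme. The ingredients are classical. Existence proofs by finite differences
go back to \cite{CFL}, and difference methods for mixed hyperbolic problems
appear in \cite{Pr,Th}. The scheme is that of Courant, Isaacson and Rees
\cite{CIR}, which \cite[Section 4]{RCZC} adapts to networks in order to
approximate a solution already known to exist. Our estimate is a discrete form
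of the fact that the characteristic components of $U_x$ obey a diagonal system
(cf.\ \cite{CL,Do}). The closest work in method that we know is that of Gittel
\cite{G85,G86}. He reduces the mixed problem to a Goursat problem for a
prolonged diagonal system, and obtains Lipschitz solutions of the latter by
differences. Here the scheme is applied directly to (\ref{sys}), on the whole
network at once.

The paper is organized as follows. Section 2 reduces the boundary conditions
to one fact of linear algebra. Section 3 bounds the difference quotients of
the scheme. Section 4 deduces the theorem and the convergence of the scheme.
Section 5, which is not needed for the theorem, shows where the solution is
continuously differentiable. We end with a brief discussion.

\section{The boundary conditions}

We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] The functions $a_i,b_i,c_i,f_i,g_i$, $U^I$, $P_i^B$, $Q_i^B$ are
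locally Lipschitz, and $W_i^B$ is continuous.
\item[(A2)] At the initial states $(x,0,U^I(x))$ we have $a_i>0$ and
$c_i^2+a_ib_i>0$ for all $x\in[0,1]$, and $a_ib_i>0$ for $x=0,1$.
\item[(A3)] $U^I$ satisfies (\ref{bcd}) and (\ref{bcj}) at $t=0$.
\end{itemize}
They follow from the hypotheses of \cite[Theorem 3.1]{RCZC}, where all the
functions in (A1) are $C^1$. By a \emph{solution} in $D_T=[0,1]\times[0,T]$ we
mean a Lipschitz function that satisfies the initial condition, (\ref{bcd})
and (\ref{bcj}) pointwise, and (\ref{pq}) and (\ref{bcw}) almost everywhere.
The fixed point in \cite{RCZC} is a uniform limit of functions with uniformly
bounded derivatives, so it too is Lipschitz. Section 5 shows that the solution
need not be differentiable everywhere.

We use the maximum norm for vectors. Fix $\rho>0$ so small that the
inequalities in (A2) persist on the compact set
\[
K=\{(x,t,U):\ 0\le x\le1,\ 0\le t\le\rho,\ |U-U^I(x)|\le\rho\},
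\]
the last one being required only at $x=0,1$. The eigenvalues of $B_i$ and the
corresponding left eigenvectors are
\[
\lambda_i^{R}=c_i+\sqrt{c_i^2+a_ib_i},\quad l_i^R=(-\lambda_i^L,a_i),\qquad
\lambda_i^{L}=c_i-\sqrt{c_i^2+a_ib_i},\quad l_i^L=(-\lambda_i^R,a_i).
\]
We list them as $\lambda_j,l_j$, $j=1,\dots,2n$, regard $l_j$ as a left
eigenvector of $B$, and let $L$ be the matrix with rows $l_j$. On $K$ the
functions $\lambda_j$, $l_j$, $F$ are Lipschitz and $L^{-1}$ is bounded.

At $x=0,1$ we have $\lambda_i^L<0<\lambda_i^R$. No sign is assumed in the
interior. For a family $j$ of type $R$ we call $x=0$ its \emph{entry} and
$x=1$ its \emph{exit}. For type $L$ the roles are reversed.

Given end values $V=(V(0),V(1))\in\mathbb R^{4n}$, we form two vectors in
$\mathbb R^{2n}$. The first, $EV$, lists the values of $l_jV$ at the exit of
$j$. The second, $\Gamma V$, has one component for each end of a branch:
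\begin{itemize}
\item the pressure or the flow, whichever is prescribed in (\ref{bcd});
\item at a junction of $\mu$ ends, the $\mu-1$ differences between the first
pressure and the others, and the net flow into the junction;
\item the combination $P_i-\eta_iQ_i$ at a windkessel terminal.
\end{itemize}
The matrix $\Gamma$ is constant. By (A3), the boundary conditions together are
equivalent to
\begin{equation}
\Gamma U(\cdot,t)=\Gamma U^I+\int_0^tG(s,U(\cdot,s))\,ds.
\label{bc}
\end{equation}
The components of $G$ in the three cases are $(P_i^B)'$ or $(Q_i^B)'$, zero,
and $W_i^B-\delta_iP_i+\varepsilon_iQ_i$ at $x=1$. Thus $G$ is bounded on $K$
and Lipschitz in $U$.

\begin{lemma}\label{ends}
Let the $l_j$ be evaluated at any states in $K$ at $x=0$ and $x=1$. Then
$V\mapsto(EV,\Gamma V)$ is invertible, and
$|V|\le C(|EV|+|\Gamma V|)$ with $C$ independent of the states.
\end{lemma}

\begin{proof}
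The map is square, and it depends continuously on states in a compact set. It
is therefore enough to show that $EV=\Gamma V=0$ implies $V=0$. At an end of
branch $i$, let $p$ be the pressure component of $V$. Let $q$ be the flow
component if $x=1$, and its negative if $x=0$. Then $EV=0$ says that
$q=-\beta p$, where $\beta=-\lambda_i^L/a_i$ at $x=1$ and
$\beta=\lambda_i^R/a_i$ at $x=0$. In both cases $\beta>0$. Now $\Gamma V=0$
gives $p=0$ or $\beta p=0$ for (\ref{bcd}), $p\sum\beta=0$ for the common
pressure $p$ in (\ref{bcj}), and $(1+\eta_i\beta)p=0$ for (\ref{bcw}). Hence
$p=q=0$ at every end.
\end{proof}

\section{A finite-difference scheme}

Fix $\sigma>0$ such that $\sigma|\lambda_j|\le1$ on $K$ for all $j$. Let
$h=1/N$ and $k=\sigma h$. For a function $u$ of the nodes $x=0,h,\dots,1$ and
the times $t=0,k,2k,\dots$, put
\[
v(x,t)=\frac{u(x,t+k)-u(x,t)}{k},\qquad w(x,t)=\frac{u(x+h,t)-u(x,t)}{h}.
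\]
Coefficients at a grid point are evaluated at the state $(x,t,u(x,t))$, and
$\lambda^\pm=\max(\pm\lambda,0)$. The scheme starts from $u(x,0)=U^I(x)$. At
every node other than the entry of $j$ it imposes
\begin{equation}
l_jv(x,t)=l_jF-\lambda_j^+\,l_jw(x-h,t)+\lambda_j^-\,l_jw(x,t).
\label{s1}
\end{equation}
At the exit, the one undefined value of $w$ has coefficient zero and is
omitted. At the ends the scheme also imposes
\begin{equation}
\Gamma v(\cdot,t)=\frac1k\int_t^{t+k}G(s,u(\cdot,t))\,ds.
\label{s2}
\end{equation}

\begin{lemma}\label{bound}
There is a $T$ with $0<T<\min(\rho,\sigma)$ such that, for every $h\le T$, the
scheme determines $u$ up to time $T$, its states lie in $K$, and $v$ and $w$
are bounded independently of $h$.
\end{lemma}

\begin{proof}
We prove by induction on the time that the states lie in $K$ and $|w|\le M$,
where $M$ will be chosen at the end. We write $C$ for constants independent of
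$M$, $T$ and $h$, and $C_M$ for constants that may also depend on $M$. The
symbol $O(h)$ denotes a quantity bounded by $C_Mh$. The claim holds at time
$0$ if $M$ is at least the Lipschitz constant of $U^I$. Suppose that it holds
up to time $t$, and that $t+k\le T$.

At each time $s\le t$, the scheme prescribes $Lv$ at the interior nodes, and
$Ev$ and $\Gamma v$ at the ends. By Lemma \ref{ends} it determines $v$, and
$|v|\le C_M$. Hence $|u(x,t+k)-U^I(x)|\le C_MT$, and the new states lie in $K$
if $T$ is small. Moreover, $l_j$, $\lambda_j^\pm$ and $F$ change by $O(h)$
from $(x,s)$ to $(x+h,s)$ or to $(x,s+k)$. It remains to bound $w$ at time
$t+k$.

Label the cell $[x,x+h]$ by $x$, and put $y_j=l_jw$ on the \emph{inner} cells
$x=0,\dots,1-h$. For $s\le t$ we also define $y_j$ on the two \emph{outer}
cells $x=-h$ and $x=1$. Beyond the exit of $j$ it is $0$. Beyond the entry it
is the value of
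\begin{equation}
(l_jF-l_jv)/\lambda_j
\label{ghost}
\end{equation}
at the entry node. Since $|\lambda_j|\ge1/C$ at the ends, $|y_j|\le C_M$ on
all cells. With this definition, (\ref{s1}) gives at \emph{every} node
\begin{equation}
l_jv(x)=l_jF-\lambda_j^+y_j(x-h)+\lambda_j^-y_j(x)+O(h),
\label{all}
\end{equation}
where we omit the time argument when it is $s$. On an inner cell we have the
identity $w(x,s+k)=w(x)+\sigma\,(v(x+h)-v(x))$. Multiply it by $l_j$ and use
(\ref{all}) at $x$ and $x+h$. Moving a coefficient to a neighboring grid point
costs only $O(h)$, so
\begin{align}
y_j(x,s+k)&=y_j(x)+\sigma\big[(l_jv)(x+h)-(l_jv)(x)\big]+O(h)\notag\\
&=(1-\sigma|\lambda_j|)\,y_j(x)+\sigma\lambda_j^+\,y_j(x-h)
+\sigma\lambda_j^-\,y_j(x+h)+O(h).
\label{key}
\end{align}
The three coefficients are nonnegative and add up to $1$. Therefore
\[
|y_j(x,s+k)|\le\max\{|y_j(x-h,s)|,\ |y_j(x,s)|,\ |y_j(x+h,s)|\}+C_Mh .
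\]
Iterate this inequality backwards from any inner cell at any time up to $t+k$.
We move by at most one cell per step, and we stop on reaching an outer cell or
time $0$. There are at most $T/k$ steps, so the errors add up to at most
$C_MT$. On the inner cells at time $0$ we have $|y_j|\le C$.

Start first from the inner cell at the exit of $j$. The outer cell beyond the
entry is $N$ cells away, and it cannot be reached because $T/k=NT/\sigma<N$.
Hence $|y_j|\le C+C_MT$ on the starting cell. By (\ref{all}) and $h\le T$, it
follows that $|Ev|\le C+C_MT$ at all times $s\le t$. Since $|\Gamma v|\le C$,
Lemma \ref{ends} gives $|v|\le C+C_MT$ at both ends. The outer values
(\ref{ghost}) then obey a bound of the same form.

Now start from an arbitrary inner cell at time $t+k$. Wherever we stop,
$|y_j|\le C+C_MT$. Thus
\[
|w(x,t+k)|\le C\max_j|y_j(x,t+k)|\le C+C_MT .
\]
We may assume that the last $C$ exceeds the Lipschitz constant of $U^I$.
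Choose $M=C+1$, and then $T$ so small that $C_MT\le1$. This closes the
induction.
\end{proof}

\section{The quasilinear system}

The following theorem contains \cite[Theorem 3.1]{RCZC}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. Then, for some $T>0$, the problem
{\rm(\ref{sys})--(\ref{bcw})} has a solution $U$ in $D_T$. Any solution in
$D_{T'}$, $0<T'\le T$, coincides there with $U$.
\end{theorem}

\begin{proof}
\emph{Existence.} Take $T$ from Lemma \ref{bound}, and regard the grid
functions as step functions. The function $u$ is within $O(h)$ of its
piecewise bilinear interpolant, which is bounded and Lipschitz uniformly in
$h$. By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$, $u$ converges
uniformly to a Lipschitz function $U$ with states in $K$ and $U(x,0)=U^I(x)$.

The difference quotients $v(x,t)$, $w(x-h,t)$ and $w(x,t)$ converge to $U_t$,
$U_x$ and $U_x$ as distributions. Being bounded, they converge weakly-$*$ in
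$L^\infty$. The coefficients in (\ref{s1}) converge uniformly. Since
$\lambda_j^+-\lambda_j^-=\lambda_j$, the limit of (\ref{s1}) is
$l_j(U_t+BU_x-F)=0$. This holds for every $j$, so (\ref{sys}) holds almost
everywhere. Summing (\ref{s2}) over the time steps and passing to the limit
gives (\ref{bc}).

\emph{Uniqueness.} Let $\tilde U$ be a solution in $D_{T'}$. Put
$Z=\tilde U-U$ and $e(t)=\max_{D_t}|Z|$. We evaluate $B$, $\lambda_j$ and
$l_j$ on $U$, and let $C$ depend on both solutions. From
\[
Z_t+BZ_x=F(\tilde U)-F(U)-\big(B(\tilde U)-B(U)\big)\tilde U_x
\]
we see that the Lipschitz function $z_j=l_jZ$ satisfies
$|(\partial_t+\lambda_j\partial_x)z_j|\le Ce(t)$ almost everywhere.
Mollification at scale $\epsilon$ commutes with
$\partial_t+\lambda_j\partial_x$ on $z_j$ up to an error $O(\epsilon)$. Hence,
along \emph{every} characteristic $dx/dt=\lambda_j$, the function $z_j$
changes by at most
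\[
C\int_0^te(s)\,ds
\]
up to time $t$. Followed backwards, such a curve ends at time $0$, where
$Z=0$, or at the entry of $j$. If it starts at the exit, it ends at time $0$,
because $T\max_K|\lambda_j|<1$. Thus $|EZ(\cdot,t)|\le C\int_0^te$. By
(\ref{bc}), a bound of the same form holds for $\Gamma Z$. By Lemma \ref{ends}
it holds for $Z$ at the ends, and therefore for every $z_j$ throughout $D_t$.
We conclude that $e(t)\le C\int_0^te$, and Gronwall's inequality gives $e=0$.
\end{proof}

When $\lambda_i^L<0<\lambda_i^R$ everywhere, our scheme is the one in
\cite[Section 4]{RCZC} except at windkessel terminals. Write $u_i(1,t)=(p,q)$
and $v_i(1,t)=(\dot p,\dot q)$. The two discretizations of (\ref{bcw})
considered there are
\begin{equation}
(1+\theta k\delta_i)\,\dot p-(\eta_i+\theta k\varepsilon_i)\,\dot q
=W_i^B(t+\theta k)-\delta_ip+\varepsilon_iq,\qquad\theta=\tfrac12\ \text{or}\ 0 .
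\label{theta}
\end{equation}
Theorem 4.1 of \cite{RCZC} treats $\theta=\frac12$ for $C^2$ data, and the
case $\theta=0$ is left open there. Both cases now follow.

\begin{corollary}\label{conv}
Assume {\rm(A1)--(A3)}, and let $\sigma|\lambda_j|<1$ at the initial states
for all $j$. Then, for some $T>0$, $u\to U$ uniformly in $D_T$ as $h\to0$.
This remains true if the windkessel components of {\rm(\ref{s2})} are replaced
by {\rm(\ref{theta})}.
\end{corollary}

\begin{proof}
Reduce $\rho$ so that $\sigma|\lambda_j|\le1$ on $K$. Every sequence $h\to0$
has a subsequence along which $u$ converges to a solution, and that solution
is $U$. Using (\ref{theta}) changes $\Gamma$ by $O(k)$ and keeps the right
side of (\ref{s2}) bounded. Thus Lemmas \ref{ends} and \ref{bound} remain
valid for small $h$. Equation (\ref{s2}) then holds with an error that tends
to zero uniformly, so the limit again satisfies (\ref{bc}).
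\end{proof}

\section{Regularity of the solution}

Even for smooth data, the solution may have corners. Take one branch with
$a=b=1$, $c=f=g=0$, $U^I=0$, $P(0,t)=t$ and $P(1,t)=0$. The hypotheses of
\cite[Theorem 3.1]{RCZC} hold, and the solution for $t<1$ is
$P=Q=\max(t-x,0)$. So that theorem cannot be read as asserting
differentiability everywhere. We show that singularities can occur only on the
characteristics $\gamma_j$ that leave the entry of $j$ at time $0$.

\begin{proposition}\label{reg}
Suppose in addition that all the functions in {\rm(A1)} are $C^1$. Then, after
$T$ is reduced, each $U_i$ is $C^1$ away from the two curves $\gamma_j$ of its
branch. If also $\Gamma(F-BU^I_x)=G$ at $t=0$, then $U$ is $C^1$ in all of
$D_T$.
\end{proposition}

\begin{proof}
Evaluate all coefficients on $U$. Put $y=LU_x\in L^\infty$ and
$\partial_j=\partial_t+\lambda_j\partial_x$. If $\Delta$ is the forward
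difference quotient in $x$ with step $h$, then (\ref{sys}) gives
\[
\partial_j(l_j\Delta U)=(\partial_jl_j)\Delta U
+l_j\big[\Delta F-(\Delta B)\,U_x(x+h,t)\big].
\]
As $h\to0$, the right side stays bounded and converges locally in $L^1$. Use
the chain rule and substitute $U_x=L^{-1}y$ and $U_t=F-BL^{-1}y$. The limit
then has the form $R_j(x,t,y)$, a polynomial with continuous coefficients in
the two components of $y$ on the branch of $j$. The flow of $\partial_j$ is
bi-Lipschitz. Hence, after a change on a null set, $y_j$ is Lipschitz along
almost every $j$-characteristic, with derivative $R_j$.

The characteristics are transversal to $t=0$ and to $x=0,1$, so $y_j$ has
$L^1$ traces on these lines. Since $U$ is Lipschitz, its tangential
derivatives on parallel lines converge weakly-$*$ to those of its boundary
values. The traces therefore satisfy
\begin{equation}
y_j=l_jU^I_x\quad\text{at }t=0,\qquad
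l_jV=l_jF-\lambda_jy_j\quad\text{and}\quad\Gamma V=G\quad\text{at the ends},
\label{tr}
\end{equation}
where $V$ is the time derivative of the end values of $U$.

Truncate the arguments of $R_j$ at $\pm\|y\|_\infty$, so that $R_j$ becomes
globally Lipschitz in them. For $Y\in L^\infty$ define $\Phi Y$ in three
steps. First integrate $R_j(x,t,Y)$ along the $j$-characteristics that start
at $t=0$, from the values $l_jU^I_x$; this gives all the exit values. Next
convert these into entry values by (\ref{tr}) and Lemma \ref{ends}. Finally,
integrate $R_j(x,t,Y)$ from the entries. We have shown that $y=\Phi y$. The
map $\Phi$ has Lipschitz constant $CT$ in $L^\infty$, so it is a contraction
for small $T$. Consequently $y$ lies in every closed subspace that $\Phi$
preserves.

One such subspace consists of those $Y$ for which each $Y_j$ is continuous off
$\gamma_j$. Indeed, $\gamma_j$ does not reach the exit, and any other
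$j$-characteristic misses $\gamma_j$ and crosses the second such curve of the
branch at most once. Dominated convergence then gives the continuity of the
exit values, of the entry values, and of $(\Phi Y)_j$ off $\gamma_j$. If
$\Gamma(F-BU^I_x)=G$ at $t=0$, then Lemma \ref{ends} shows that the entry
values agree with the initial values at the corners. In that case $\Phi$ also
preserves the continuous functions. Wherever $y$ is continuous on a branch, so
are $U_x$ and $U_t$.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{main} rests on two facts. The exit values and the
boundary conditions determine the end values (Lemma \ref{ends}), and the
scheme averages each characteristic component of the difference quotient
(equation (\ref{key})). For a short time, nothing that enters a branch can
reach its other end, so the bounds close in the order exit, entry, interior.
This removes the need for a linear existence theorem, a subdivision of the
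domain, rescaled unknowns, and differentiated integral equations. The types of
the boundary conditions and the shape of the network enter only through
(\ref{bc}) and Lemma \ref{ends}. The eigenvalues may vanish or change sign
inside a branch.

Corollary \ref{conv} gives no rate of convergence, whereas the argument in
\cite{RCZC} gives an error $O(h)$ when the solution is $C^2$. The global
linear theorem and the continuous dependence estimates of that paper are not
used here, and we have not reconsidered them.

\end{document}
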